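\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Quasidisk slices and the Fantappi\`e duality of Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all bounded domains $\Om\subset\C^n$ for which the Fantappi\`e transform is an isomorphism between the Bergman spaces $A^2$ of $\Om$ and of its dual complement. Up to sets that are removable for $A^2$, they are the domains whose slices by complex lines are $K$-quasidisks for a single $K$. No smoothness or convexity is assumed. This extends to every dimension a planar theorem of Napalkov and Yulmukhametov. For these domains we also decide when the transform is an isomorphism of the spaces $A^p$. In particular, a bounded $\C$-convex domain with $\mathcal C^2$ boundary has this property for all $p\in(1,\infty)$ if and only if it is strongly $\C$-convex.
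\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\C^n$ be a bounded open set containing the origin, and write $\langle\zeta,z\rangle=\sum\zeta_jz_j$. The \emph{dual complement} of $\Om$ is the bounded open set
\[
\Om^*=\{z\in\C^n:\langle\zeta,z\rangle\ne1\text{ for all }\zeta\in\overline\Om\}.
\]
When $\overline\Om$ is convex, or just $\C$-convex, the Fantappi\`e transform identifies the analytic functionals on $\overline\Om$ with the holomorphic functions on $\Om^*$. This is the Aizenberg--Martineau duality; see \cite{APS}. Versions with norms have been studied in \cite{Li,MP,Ba}. We consider the Bergman spaces $A^p(\Om)=\mathcal O(\Om)\cap L^p(\Om)$ and the conjugate-linear transform
\[
\F f(z)=\F_{n+1}f(z)=\frac{n!}{\pi^n}\int_\Om\frac{\overline{f(\zeta)}}{(1-\langle\zeta,z\rangle)^{n+1}}\,dV(\zeta),\qquad z\in\Om^*.
\]

Chatterjee \cite[Theorem 1.1]{Ch} proved that $\F:A^p(\Om)\to A^p(\Om^*)$ is an isomorphism for all $p\in(1,\infty)$ if $\Om$ is a $\mathcal C^2$-smooth strongly $\C$-convex domain and $\Om^*$ is strongly convex. The same paper shows that this fails for $p=2$ on $\{|\zeta_1|+|\zeta_2|<1\}$. It asks whether the hypothesis on $\Om^*$ is needed, and whether there are $\mathcal C^1$-smooth convex counterexamples.

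In the plane the case $p=2$ is well understood. For a Jordan domain, $\F$ is an isomorphism exactly when the domain is a quasidisk, by Napalkov and Yulmukhametov \cite{NY}; see also Merenkov \cite{Me} for the sufficiency, and the survey \cite{SS}. Recall that a \emph{$K$-quasidisk} is the image of a disc under a $K$-quasiconformal homeomorphism of the Riemann sphere.

A \emph{slice} of a domain in $\C^n$ is a nonempty intersection with a complex line. A domain is \emph{$\C$-convex} if its slices are connected and simply connected. In this paper a bounded domain is called a \emph{$K$-quasiball} if all its slices are $K$-quasidisks, and a \emph{quasiball} if this holds for some $K$.

\begin{theorem}\label{th:main}
Let $\Om\subset\C^n$ be a bounded domain containing the origin. The following are equivalent.
\begin{itemize}
\item[(a)] $\F$ is a normed space isomorphism from $A^2(\Om)$ onto $A^2(\Om^*)$.
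\item[(b)] There is a constant $A$ such that $\|f\|_{L^2(\Om)}\le A\|\F f\|_{L^2(\Om^*)}$ for all $f\in A^2(\Om)$.
\item[(c)] There is a quasiball $\widetilde\Om\supset\Om$ such that the restriction map $A^2(\widetilde\Om)\to A^2(\Om)$ is onto.
\end{itemize}
If $\Om$ is $\C$-convex, or if it is pseudoconvex and equal to the interior of its closure, then these conditions hold if and only if $\Om$ itself is a $K$-quasiball for some $K$. In that case each of the best constants $A$ and $K$ is bounded in terms of the other and $n$.
\end{theorem}

For $p\ne2$ the problem is no longer projectively invariant, and a second geometric condition appears. Let $\nu(\zeta)$ be the volume of the union of all complex affine discs centered at $\zeta$ and contained in $\Om$. The condition is
\begin{equation}\label{eq:R}
\nu(\zeta)\approx\dist(\zeta,b\Om)^{n+1},\qquad\zeta\in\Om.
\end{equation}
It always holds when $n=1$. On $\C$-convex domains $1/\nu$ is comparable to the Bergman kernel on the diagonal \cite{NPZ}, although we do not use this.

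\begin{theorem}\label{th:Lp}
Let $\Om$ be a quasiball containing the origin, and let $p\in(1,\infty)$, $p\ne2$. Then $\F$ is an isomorphism from $A^p(\Om)$ onto $A^p(\Om^*)$ if and only if \eqref{eq:R} holds and the Bergman projection of $\Om$ is bounded on $L^p(\Om)$.

If \eqref{eq:R} holds, the Bergman projection is bounded on $L^p(\Om)$ for all $p$ in an open interval around $2$. Moreover, for every pair of conjugate exponents $p,q\in(1,\infty)$, the map $\mu\mapsto\big(z\mapsto\mu((1-\langle\cdot,z\rangle)^{-n-1})\big)$ is then an isomorphism from $A^q(\Om)'$ onto $A^p(\Om^*)$.
\end{theorem}

Together, the two theorems characterize the $\C$-convex domains on which the conclusion of Chatterjee's theorem holds. The criteria are simple for convex domains and for smooth domains. Recall that a $\mathcal C^2$-smooth $\C$-convex domain is \emph{strongly $\C$-convex} if the real Hessian of a defining function is positive definite on each complex tangent space.

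\begin{theorem}\label{th:cor}
Let $\Om\subset\C^n$ be a bounded domain containing the origin.
\begin{itemize}
\item[(i)] If $\Om$ is convex, then $\F:A^2(\Om)\to A^2(\Om^*)$ is an isomorphism if and only if there is $c>0$ with $\area D\ge c(\diam D)^2$ for every slice $D$.
\item[(ii)] If $\Om$ is $\C$-convex and $\mathcal C^2$-smooth, then $\F:A^p(\Om)\to A^p(\Om^*)$ is an isomorphism for all $p\in(1,\infty)$ if and only if $\Om$ is strongly $\C$-convex.
\end{itemize}
\end{theorem}

So the convexity of $\Om^*$ is not needed. Section~\ref{S:rem} gives a real analytic convex domain on which the duality fails, and domains on which it holds for $p=2$ only. We do not know whether an isomorphism for a single $p\neq2$ forces a $\C$-convex domain to be a quasiball.

We now describe the proofs. The $L^2$-boundedness of $\F$ holds on every domain, as a consequence of the Plancherel formula for the complex Radon transform \cite{GGV}. For a quasiball we construct a map $T:\Om^*\to\Om$ that replaces the Lipschitz reflection in a quasicircle. It leads to a reproducing formula of the kind used by Ahlfors and Bers in the plane \cite{Ah,Be}. Surjectivity follows from this formula as in \cite{Ch}, where $T$ is built from the complex tangent hyperplanes of a smooth boundary.

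For the converse, we test (b) on functionals carried by one slice. The Ohsawa--Takegoshi theorem bounds their norms from below in terms of the transversal size of $\Om^*$. The same size enters the norms of their transforms, and it cancels. What remains is a planar inequality, which forces the slice to be linearly locally connected. Theorem~\ref{th:Lp} uses Schur's test and the Kerzman--Stein identity, as in \cite{Lig,LS}.

\section{Preliminaries}
\subsection{Notation}
\begin{itemize}
\item[(1)] $[\zeta,z]=1-\langle\zeta,z\rangle$ and $k_z(\zeta)=[\zeta,z]^{-n-1}$. For a functional $\mu$ we put $\widehat\mu(z)=\mu(k_z)$. Thus $\F f=\widehat\mu$ for $\mu(h)=\frac{n!}{\pi^n}\int_\Om\overline fh\,dV$.
\item[(2)] $E_\Om=\{z:[\zeta,z]\ne0\text{ for all }\zeta\in\Om\}$. Then $\Om^*$ is the interior of $E_\Om$. Indeed, if $[\zeta_0,z]=0$ with $\zeta_0\in\overline\Om$, the points $z/\langle\zeta,z\rangle\notin E_\Om$ tend to $z$ as $\Om\ni\zeta\to\zeta_0$.
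\item[(3)] $\F_*$ is the transform of $\Om^*$. Its values are holomorphic functions on $\Om^{**}\supset\Om$.
\item[(4)] $\D(x,r)$ is an open disc in $\C$, and $\D=\D(0,1)$. The exponent conjugate to $p$ is $q$.
\item[(5)] $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. In Sections 2 and 3, $C$ depends only on $n$, $K$ and the parameters in the statement at hand, unless we write $\lesssim_\Om$.
\end{itemize}

\subsection{Known results}
We use the following facts.
\begin{itemize}
\item[(K1)] \cite[Theorems 2.3.6 and 2.3.9]{APS} Let $\Om$ be a $\C$-convex domain. Every point outside $\Om$ lies on a complex hyperplane that misses $\Om$; in particular $\Om$ is pseudoconvex. If $h$ is a nonconstant quotient of affine functions whose denominator has no zero in $\Om$, then $h(\Om)$ is simply connected.
\item[(K2)] \cite{GH} A simply connected domain $D\subsetneq\C$ is a $K$-quasidisk if and only if it is \emph{linearly locally connected}. This means that for some $c$ and all $x,r$, points of $D\cap\overline\D(x,r)$ can be joined in $D\cap\overline\D(x,cr)$, and points of $D\setminus\D(x,r)$ can be joined in $D\setminus\D(x,r/c)$. The constants $K$ and $c$ bound each other. The exterior of a $K$-quasidisk is also a $K$-quasidisk, and is linearly locally connected.
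\item[(K3)] \cite{GH} Let $D$ be a bounded $K$-quasidisk. Its hyperbolic distance is comparable to
\[
\log\big(1+|a-b|/\min\{\dist(a,bD),\dist(b,bD)\}\big).
\]
If $x\in\overline D$ and $r\le\diam D$, then $D\cap\D(x,r)$ contains a disc of radius $c(K)r$. Hence $bD$ is porous, and the usual count of dyadic squares gives $\eps_0(K)>0$ such that $\int_{D\cap\D(x,r)}\dist(\cdot,bD)^{-\eps}\,dV\lesssim r^{2-\eps}$ for all $x,r$ and $0\le\eps\le\eps_0$.
\item[(K4)] \cite{OT,De} Let $\Om\subset\C^n$ be pseudoconvex, and let $F:\Om\to\D^{n-1}$ be holomorphic and of maximal rank along $Y=F^{-1}(0)$. Every $f\in\mathcal O(Y)$ for which the right side below is finite has a holomorphic extension $\tilde f$ with
\[
\int_\Om|\tilde f|^2\,dV\le C_n\int_Y|f|^2\,|dF_1\wedge\dots\wedge dF_{n-1}|^{-2}\,dV_Y.
\]
\item[(K5)] (John's theorem.) Every norm on $\C^n$ is within a factor $C_n$ of a Hermitian norm. Hence the product of the volumes of its unit ball and of the polar of that ball is $\approx1$.
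\end{itemize}

\subsection{The geometry of quasiballs}
For the rest of this section, $\Om$ is a $K$-quasiball containing the origin.

\begin{lemma}\label{le:dual}
$\Om^*$ is a $K'$-quasiball with $K'=K'(K)$. Moreover, $\overline{\Om^*}=E_\Om$ and $\Om^{**}=\Om$.
\end{lemma}
\begin{proof}
Let $z\in\Om^*$, $w\ne0$ and $h(\zeta)=\langle\zeta,w\rangle/[\zeta,z]$. By (K1), $G=h(\Om)$ is a bounded simply connected domain. If $h(a)\ne h(b)$, then $h$ is a M\"obius map on the line through $a$ and $b$. So any two points of $G$ lie in a $K$-quasidisk contained in $G$. By (K2), $G$ is linearly locally connected, and hence a $K'$-quasidisk.

Since $[\zeta,z+w/t]=[\zeta,z](1-h(\zeta)/t)$, the point $z+w/t$ belongs to $\Om^*$ if and only if $t\notin\overline G$, and to $E_\Om$ if and only if $t\notin G$. Thus every slice of $\Om^*$ is a $K'$-quasidisk, whose closure is the corresponding slice of $E_\Om$. Using lines through $0$, we see that $\Om^*$ is connected and dense in $E_\Om$. Now $\Om^{**}=\Om$ by (K1).
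\end{proof}

The roles of $\Om$ and $\Om^*$ are therefore symmetric. For $\zeta\in\Om$ define
\[
|v|_\zeta=\max_{z\in\overline{\Om^*}}\frac{|\langle v,z\rangle|}{|[\zeta,z]|},\qquad I_\zeta=\{v:|v|_\zeta<1\},\qquad\delta(\zeta)=\min_{z\in\overline{\Om^*}}|[\zeta,z]|.
\]
By (K1), $1/|v|_\zeta$ is the largest $r$ with $\zeta+r\D v\subset\Om$; this is the gauge used in \cite{NPZ}. So $\nu(\zeta)=\vol I_\zeta$. Directly from the definition,
\begin{equation}\label{eq:slow}
|[a,z]|\le(1+|a-b|_b)\,|[b,z]|,\qquad|v|_b\le(1+|a-b|_b)\,|v|_a
\end{equation}
for $a,b\in\Om$ and $z\in\overline{\Om^*}$. It follows that
\[
j(a,b)=\log\big(1+\max\{|a-b|_a,|a-b|_b\}\big)
\]
is a metric on $\Om$. On each slice it is the expression in (K3). Its balls $B(a,R)$ satisfy
\[
a+\tfrac12I_a\subset B(a,1),\qquad B(a,R)\subset a+e^RI_a.
\]
On $B(a,R)$, the quantities $|[\zeta,z]|$, $|v|_\zeta$ and $\delta(\zeta)$ are within a factor $e^R$ of their values at $a$. The corresponding objects on $\Om^*$ carry a star.

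If $L$ is a complex line through $0$ and $\zeta$, then
\begin{equation}\label{eq:delta}
\dist(\zeta,L\setminus\Om)\lesssim_\Om\delta(\zeta)\lesssim_\Om\dist(\zeta,b\Om).
\end{equation}
The first inequality holds because $\zeta/\langle\zeta,z\rangle\notin\Om$ for $z\in\overline{\Om^*}$. The second follows from (K1) at a nearest boundary point.

A pair $(a,b)\in\Om\times\Om^*$ is called \emph{$M$-matched} if
\begin{equation}\label{eq:match}
|[\zeta,z]|\,|[a,b]|\le M\,|[a,z]|\,|[\zeta,b]|\qquad\text{for all }\zeta\in\overline\Om,\ z\in\overline{\Om^*}.
\end{equation}
In that case $(a',b)$ is $Me^{2j(a,a')}$-matched for every $a'\in\Om$.

\begin{lemma}\label{le:match}
Let $(a,b)$ and $(a',b')$ be $M$-matched, and put $u=[a,b]$. Then
\begin{itemize}
\item[(i)] $\delta(a)$ and $\delta_*(b)$ lie between $|u|/M$ and $|u|$;
\item[(ii)] $j(a,a')\le2j_*(b,b')+\log(3M^2)$, and the same holds with the two sides exchanged;
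\item[(iii)] $\int_\Om|u/[\zeta,b]|^{2n+2}\,dV(\zeta)\approx\nu(a)$ and $\nu(a)\nu_*(b)\approx|u|^{2n+2}$.
\end{itemize}
Moreover, there is $M_0=M_0(n,K)$ such that every point of $\Om^*$, and every point of $\Om$, belongs to an $M_0$-matched pair.
\end{lemma}
\begin{proof}
For (i), take $\zeta=0$ or $z=0$ in \eqref{eq:match}.

For (ii), let $R=j_*(b,b')$. By (i),
\[
|[a',b]|\le e^R|[a',b']|\le Me^R|[a,b']|\le Me^{2R}|[a,b]|.
\]
Taking $\zeta=a'$ in \eqref{eq:match} now gives $|[a',z]|\le M^2e^{2R}|[a,z]|$ for all $z$. So $|a-a'|_a\le1+M^2e^{2R}$, and likewise for $|a-a'|_{a'}$.

For (iii), consider the projective maps $X(\zeta)=u(\zeta-a)/[\zeta,b]$ and $Y(z)=u(z-b)/[a,z]$. The Jacobian determinant of $X$ is $(u/[\zeta,b])^{n+1}$, and $|X(\zeta)|_a\le2M$ by (i) and \eqref{eq:match}. With the mean value inequality on $a+I_a$, this gives
\[
\nu(a)\le\int_\Om|u/[\zeta,b]|^{2n+2}\,dV=\vol X(\Om)\le(2M)^{2n}\nu(a).
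\]
In the same way $|Y(z)|^*_b\le2M$ and $\vol Y(\Om^*)\ge\nu_*(b)$. The polar $W$ of $I_a$ is the closed balanced convex hull of the points $z/[a,z]$, $z\in\Om^*$. We have
\[
Y(z)-Y(0)=\Lambda(z/[a,z]),\qquad\text{where }\Lambda w=u(w-\langle a,w\rangle b)\text{ and }\det\Lambda=u^{n+1}.
\]
So $\Lambda W$ contains a translate of $Y(\Om^*)$ and lies in $4M\overline{I_b^*}$. Hence $|u|^{2n+2}\vol W\approx\nu_*(b)$, and (K5) completes (iii).

For the last claim we first show that \emph{every $K$-quasiball has a point $a$ with $|\zeta-a|_a\lesssim1$ for all its points $\zeta$}. Choose $a$ with $\nu(a)\ge\frac12\sup\nu$, let $\zeta\ne a$, and put $R=|\zeta-a|_a$. By (K3), the slice through $a$ and $\zeta$ contains a disc, with center $x$, whose radius is comparable to the diameter of the slice. Then $|x-a|_x\lesssim1$ and $|\zeta-a|_x\lesssim1$, and $|v|_x\lesssim|v|_a$ by \eqref{eq:slow}. Take a linear form $\ell$ with $|\ell|\le1$ on $I_a$ and $\ell(\zeta-a)=R$. The map $v\mapsto v+\ell(v)(\zeta-a)$ has determinant $1+R$ and sends $I_a$ into $CI_x$. Thus $(1+R)^2\nu(a)\lesssim\nu(x)\le2\nu(a)$, and $R\lesssim1$.

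Given $b\in\Om^*$, apply this to the $K$-quasiball $\Pi(\Om)$, where $\Pi(\zeta)=\zeta/[\zeta,b]$, and write the resulting point as $\Pi(a)$. Since $[\Pi(\zeta),z-b]=[\zeta,z]/[\zeta,b]$, we have $z-b\in E_{\Pi(\Om)}$ for $z\in\overline{\Om^*}$. So \eqref{eq:slow} gives $|[\Pi(\zeta),z-b]|\lesssim|[\Pi(a),z-b]|$, which is \eqref{eq:match}. Points of $\Om$ are handled by symmetry.
\end{proof}

To select matched points smoothly, we need the balls to be uniformly contractible. We use the classical contraction of a $\C$-convex domain along its slices (cf.\ \cite[Chapter 2]{APS}).

\begin{lemma}\label{le:contr}
For each $R>0$ there is $C=C(n,K,R)$ with the following property. For every $a\in\Om$ there is a smooth map $H:B(a,R)\times[0,1]\to B(a,C)$ with $H(x,0)=x$ and $H(x,1)=a$, whose derivative is bounded by $C$ when $\C^n$ carries the norm $|\cdot|_a$.
\end{lemma}
\begin{proof}
For $v\ne0$ let $D_v=\{\lambda:a+\lambda v\in\Om\}$, and let $\phi_v:\D\to D_v$ be the conformal map with $\phi_v(0)=0$ and $\phi_v'(0)>0$. Let $v\to v_0\neq0$. Compact subsets of $D_{v_0}$ eventually lie in $D_v$. By (K1), a point outside $D_{v_0}$ has the form $[a,z]/\langle v_0,z\rangle$ with $z\in E_\Om$, so it is the limit of the points $[a,z]/\langle v,z\rangle\notin D_v$. By Carath\'eodory's kernel theorem, $\phi_v$ and $\phi_v^{-1}$ depend continuously on $v$. Put
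\[
H_0(a+v,t)=a+\phi_v\big((1-t)\phi_v^{-1}(1)\big)v,\qquad H_0(a,t)=a.
\]
The point $H_0(x,t)$ runs along the hyperbolic geodesic from $x$ to $a$ in their slice. So $j(a,H_0(x,t))\lesssim j(a,x)$ by (K3). Hence $H_0$ is continuous, and it maps $B(a,R+1)\times[0,1]$ into $B(a,R')$ for some $R'=R'(K,R)>R$.

By (K5) there are affine coordinates, centered at $a$, in which $|\cdot|_a$ is comparable to the Euclidean norm. In these coordinates $B(a,R'+1)$ lies in a cube of bounded size. Take a lattice of closed cubes of small side $\eps(n,R')$. Let $Q$ be the union of the cubes that meet $B(a,R)$, and let $Q'$ be the interior of the union of those that meet $B(a,R')$. By \eqref{eq:slow},
\[
Q\subset B(a,R+1),\qquad B(a,R')\subset Q'\subset B(a,R'+1).
\]
So the inclusion $Q\to Q'$ is homotopic to the constant map $0$. Approximating by a polynomial and correcting linearly in $t$, we may take the homotopy to be smooth near $Q\times[0,1]$. Only finitely many pairs $(Q,Q')$ can occur for given $n,K,R$. Fixing one smooth homotopy for each pair gives the uniform bound.
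\end{proof}

\begin{lemma}\label{le:T}
There are $M=M(n,K)$ and a smooth map $T:\Om^*\to\Om$ such that, for all $\eta\in\Om^*$, the pair $(T\eta,\eta)$ is $M$-matched and $|dT_\eta(w)|_{T\eta}\le M|w|^*_\eta$.
\end{lemma}
\begin{proof}
Fix a small $\eps=\eps(n)$ and a maximal $\eps$-separated set $\{\eta_i\}$ in $(\Om^*,j_*)$. The balls $B_*(\eta_i,\eps)$ cover $\Om^*$. By (K5) there are smooth functions $\chi_i$ with values in $[0,1]$, equal to $1$ on $B_*(\eta_i,\eps)$ and compactly supported in $B_i=B_*(\eta_i,1)$, with $|d\chi_i(w)|\lesssim|w|^*_\eta$. A comparison of volumes shows that each $B_i$ meets a bounded number of the others. So the indices can be colored with $N=N(n)$ colors in such a way that balls $B_i$ of one color are disjoint.

Let $T_0\eta$ be any point that is $M_0$-matched with $\eta$, with no continuity required. We construct maps $T_1,\dots,T_N$ such that $j(T_k\eta,T_0\eta)\lesssim1$ everywhere, and $T_k$ is smooth, with a derivative bound as in the statement, on every ball $B_*(\eta_i,\eps)$ of color at most $k$.

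Suppose that $T_{k-1}$ is given and $i$ has color $k$. By Lemma~\ref{le:match}(ii), $T_{k-1}(B_i)\subset B(T_0\eta_i,R)$ with $R\lesssim1$. Let $H_i$ be the contraction of this ball from Lemma~\ref{le:contr}, and set
\[
T_k\eta=H_i(T_{k-1}\eta,\chi_i(\eta)),\qquad\eta\in B_i.
\]
Outside the balls of color $k$ set $T_k=T_{k-1}$. Then $T_k$ is constant on each $B_*(\eta_i,\eps)$ of color $k$. Wherever $T_{k-1}$ is smooth with bounded derivative, so is $T_k$, by the chain rule and \eqref{eq:slow}. Take $T=T_N$.
\end{proof}

\section{Some integral operators}
\begin{lemma}\label{le:L2}
For every bounded open set $\Om\ni0$ and every $\phi\in L^2(\Om)$, we have $\|\F\phi\|_{L^2(\Om^*)}\le\|\phi\|_{L^2(\Om)}$.
\end{lemma}
\begin{proof}
We may assume that $\phi\in\mathcal C_c^\infty(\Om)$. For a unit vector $\omega$, let $R_\omega(s)$ be the integral of $\overline\phi$ over the hyperplane $\langle\zeta,\omega\rangle=s$. If $\omega/t\in\Om^*$, then $t$ is outside the support of $R_\omega$. Integration by parts gives
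\[
\F\phi(\omega/t)=\frac{n!}{\pi^n}t^{n+1}\int_\C\frac{R_\omega(s)}{(t-s)^{n+1}}\,dV(s)=\pm\pi^{1-n}t^{n+1}\,\mathcal S(\partial_s^{n-1}R_\omega)(t),
\]
where the Beurling transform $\mathcal S$ is an isometry of $L^2(\C)$. We use polar coordinates in the form
\begin{equation}\label{eq:polar}
\int_{\C^n}G\,dV=\frac1{2\pi}\int_{|\omega|=1}\int_\C G(\lambda\omega)|\lambda|^{2n-2}\,dV(\lambda)\,d\sigma(\omega).
\end{equation}
With $\lambda=1/t$ we get $\|\F\phi\|^2\le\frac{\pi^{2-2n}}{2\pi}\int\|\partial_s^{n-1}R_\omega\|^2_{L^2(\C)}\,d\sigma(\omega)$. Let $\Phi(\xi)=\int\overline{\phi(\zeta)}e^{-2\pi i\operatorname{Re}\langle\zeta,\xi\rangle}dV(\zeta)$. The Fourier transform of $\partial_s^{n-1}R_\omega$ is $(\pi i\lambda)^{n-1}\Phi(\lambda\omega)$. By Plancherel's theorem and \eqref{eq:polar}, the last bound equals $\|\Phi\|^2=\|\phi\|^2$.
\end{proof}

By Fubini's theorem for compactly supported functions, and then by continuity,
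\begin{equation}\label{eq:transp}
\int_{\Om^*}\overline\psi\,\F\phi\,dV=\int_\Om\overline\phi\,\F_*\psi\,dV,\qquad\phi\in L^2(\Om),\ \psi\in L^2(\Om^*).
\end{equation}

Now let $\Om$ be a $K$-quasiball and let $T$ be as in Lemma~\ref{le:T}. Write $\db T$ for the matrix $(\partial T_j/\partial\overline\eta_k)$, and put $J(\eta)=(\nu(T\eta)/\nu_*(\eta))^{1/2}$. A conjugate-linear map that sends $I^*_\eta$ into $CI_{T\eta}$ has determinant of modulus at most $C^nJ(\eta)$. In particular $|\det\db T|\lesssim J$.

\begin{lemma}\label{le:carl}
For $p\ge1$ and $h\in\mathcal O(\Om)$, we have $\int_{\Om^*}|h\circ T|^pJ^2\,dV\lesssim\int_\Om|h|^p\,dV$. In particular $J\in L^2(\Om^*)$.
\end{lemma}
\begin{proof}
By the mean value inequality, $|h(\zeta)|^p\nu(\zeta)\le4^n\int_{\zeta+\frac12I_\zeta}|h|^p\,dV$. So it suffices to bound, for each $x\in\Om$, the integral of $1/\nu_*$ over $\{\eta:x\in T\eta+\frac12I_{T\eta}\}$. By Lemma~\ref{le:match}(ii), this set has bounded $j_*$-diameter. If $\eta_0$ is one of its points, it therefore lies in $\eta_0+CI^*_{\eta_0}$, and $\nu_*\approx\nu_*(\eta_0)$ on it.
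\end{proof}

\begin{lemma}\label{le:repr}
Let $g\in\mathcal O(\Om^*)$ with $gJ\in L^1(\Om^*)$. Then
\[
g(z)=\frac{n!}{\pi^n}\int_{\Om^*}\frac{g(\eta)\det\db T(\eta)}{[T\eta,z]^{n+1}}\,dV(\eta),\qquad z\in\Om^*.
\]
\end{lemma}
\begin{proof}
Fix $z$. In this proof constants may depend on $z$ and $\Om$. Let $\Pi(\zeta)=\zeta/[\zeta,z]$, $s=\Pi\circ T$ and $\omega=\sum s_j\,d\eta_j$. Since $\det\Pi'=k_z$, the right side of the formula is $(2\pi i)^{-n}\int g\,(\db\omega)^n$, and it converges absolutely. Also
\[
\langle s(\eta),\eta-z\rangle=1-u(\eta),\qquad u(\eta)=[T\eta,\eta]/[T\eta,z],\qquad|u|\lesssim\delta_*.
\]
Let $\chi_l=\max\{0,\min\{1,l+1+\log\delta_*\}\}$. This Lipschitz function has compact support in $\Om^*$. Its differential is supported in $S_l=\{e^{-l-1}\le\delta_*\le e^{-l}\}$ and satisfies $|d\chi_l(w)|\le|w|^*_\eta$ almost everywhere. For large $l$ we have $\chi_l=1$ near $z$ and $|u|\le\frac12$ on $S_l$. With $\Theta_l=\db\chi_l\wedge\omega\wedge(\db\omega)^{n-1}$,
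\[
(2\pi i)^ng(z)=-\int\frac{g\,\Theta_l}{(1-u)^n},\qquad\int\chi_l\,g\,(\db\omega)^n=-\int g\,\Theta_l.
\]
The first identity is the Cauchy--Fantappi\`e formula \cite[Chapter IV]{Ra}, averaged over the level sets of the cutoff. The second is Stokes' theorem. (For both, mollify $\chi_l$ first.) It remains to prove that $\int|g||u\Theta_l|\to0$.

We have
\[
nu\Theta_l=(\db\omega+u\,\db\chi_l\wedge\omega)^n-(\db\omega)^n.
\]
Since $\Pi'(\zeta)\zeta=\zeta/[\zeta,z]^2$, the coefficient matrix of $\db\omega+u\,\db\chi_l\wedge\omega$ is
\[
\Pi'(T\eta)\big(\db T+[T\eta,\eta]\,T\eta\otimes\db\chi_l\big).
\]
By Lemma~\ref{le:match}(i), the vector $[T\eta,\eta]\,T\eta$ has bounded norm $|\cdot|_{T\eta}$. So the second factor, viewed as a conjugate-linear map, sends $I^*_\eta$ into $CI_{T\eta}$. Hence $|u\Theta_l|\lesssim J\,dV$, and $\int|g||u\Theta_l|\lesssim\int_{S_l}|g|J\,dV\to0$.
\end{proof}

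For such $g$, define
\begin{equation}\label{eq:mug}
\mu_g(h)=\frac{n!}{\pi^n}\int_{\Om^*}g\,(h\circ T)\det\db T\,dV.
\end{equation}
Lemma~\ref{le:repr} says that $\widehat{\mu_g}=g$.

\section{Proof of Theorem~\ref{th:main}}
Clearly (a) implies (b). By the Riesz representation theorem, (b) is equivalent to
\begin{equation}\label{eq:b}
\|\mu\|\le A'\|\widehat\mu\|_{L^2(\Om^*)},\qquad\mu\in A^2(\Om)',
\end{equation}
where $A'=An!/\pi^n$.

\subsection{Sufficiency}
Let $\Om$ be a $K$-quasiball and $g\in A^2(\Om^*)$. By Lemma~\ref{le:carl}, $gJ\in L^1$ and $|\mu_g(h)|\le C(n,K)\|g\|_2\|h\|_2$. So $g=\F f$ for some $f\in A^2(\Om)$ with $\|f\|_2\le C(n,K)\|g\|_2$. By Lemma~\ref{le:dual}, the same argument shows that $\F_*$ maps $A^2(\Om^*)$ onto $A^2(\Om)$. Then \eqref{eq:transp} shows that $\F$ is injective on $A^2(\Om)$. Together with Lemma~\ref{le:L2}, this proves (a), with $A\le C(n,K)$.

Now assume only (c). For $z\in\Om^*$ the function $1/[\cdot,z]$ extends holomorphically to $\widetilde\Om$, so $z\in E_{\widetilde\Om}$. Hence $\widetilde\Om^*=\Om^*$. The restriction map $A^2(\widetilde\Om)\to A^2(\Om)$ is an isomorphism that takes $k_z$ to $k_z$. So $\mu\mapsto\widehat\mu$ is an isomorphism from $A^2(\Om)'$ onto $A^2(\Om^*)$, which is (a).

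\subsection{Reduction to $\C$-convex domains}
Assume (b), and let $\widetilde\Om$ be the component of $\Om^{**}$ that contains $\Om$. It is bounded and pseudoconvex, and $\widetilde\Om^*=\Om^*$. By (b), \eqref{eq:transp} and the Hahn--Banach theorem, every $h\in A^2(\Om)$ equals $\F_*\psi$ for some $\psi\in L^2(\Om^*)$ with $\|\psi\|_2\le A\|h\|_2$. By Lemma~\ref{le:L2}, $h$ therefore extends to an element of $A^2(\widetilde\Om)$. If $f\in A^2(\widetilde\Om)$, choose $\psi$ for $f|_\Om$. Then $f=\F_*\psi$ on $\widetilde\Om$, and \eqref{eq:transp} for $\widetilde\Om$ shows that $\widetilde\Om$ satisfies (b) with the same $A$.

If $\Om$ is pseudoconvex and equal to the interior of its closure, then it is the domain of existence of a function in $A^2(\Om)$ \cite{PZ}, so $\widetilde\Om=\Om$. In view of the next lemma, applied to $\widetilde\Om$, it will remain only to show that a $\C$-convex domain satisfying (b) is a $K$-quasiball with $K=K(n,A)$.

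\begin{lemma}
If $\Om$ is a component of $\Om^{**}$ and satisfies (b), then $\Om$ is $\C$-convex.
\end{lemma}
\begin{proof}
Let $D$ be a component of a slice, and let $s$ be an affine coordinate on its line. Suppose that $D$ is not simply connected. Then some closed curve $\gamma\subset D$ has nonzero index about a point $t\in bD$. As $t\notin\Om^{**}$, there is $z\in\overline{\Om^*}$ with $[t,z]=0$. The functional $\mu(h)=\int_\gamma h\,ds$ does not vanish on the bounded function $1/[\cdot,z']$ if $z'\in\Om^*$ is close to $z$. But $\widehat\mu=0$, because each $k_w$, $w\in\Om^*$, has a primitive on $D$. This contradicts \eqref{eq:b}. For $n=1$ the proof is complete.

Let $n\ge2$. The set of pairs of distinct points of $\Om$ is connected. Let $U$ be the subset of pairs that lie in one component of a slice. It is open and nonempty, so it suffices to show that it is relatively closed. Let $U\ni(a_l,b_l)\to(a,b)$, with $a\ne b$ in $\Om$. Put $\zeta_l(\lambda)=a_l+\lambda(b_l-a_l)$, and let $D_l$ be the component of $\zeta_l^{-1}(\Om)$ containing $0$ and $1$. Let $\mu_l(h)=\int_0^1h\circ\zeta_l\,d\lambda$, the integral being taken along a path in $D_l$. Then
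\[
\widehat{\mu_l}(z)=\frac1n\sum_{i=1}^n[a_l,z]^{-i}[b_l,z]^{i-n-1}
\]
is uniformly bounded on $\Om^*$. So $\sup\|\mu_l\|<\infty$ by \eqref{eq:b}.

By (K4) with affine $F$, functions in $A^2(D_l)$ extend to $A^2(\Om)$ with a uniform bound. Hence the functionals $f\mapsto\int_0^1f\,d\lambda$ on $A^2(D_l)$ are uniformly bounded. If $\phi_l:\D\to D_l$ is conformal with $\phi_l(0)=0$ and $\phi_l(r_l)=1$, $r_l>0$, their squared norms are $\pi^{-1}\log(1/(1-r_l^2))$. So $\sup r_l<1$. By Koebe's distortion theorem, the curves $\gamma_l=\phi_l([0,r_l])$ stay at a fixed positive distance from $bD_l$; they are also uniformly bounded.

For $z\in\overline{\Om^*}$, the affine function $[\zeta_l(\lambda),z]$ has no zero in $D_l$, and its modulus at $0$ is bounded below. So its modulus is bounded below on $\gamma_l$, uniformly in $l$ and $z$. A subsequence of $\zeta_l(\gamma_l)$ therefore converges to a continuum in $\Om^{**}$. This continuum contains $a$ and $b$ and lies on their line. Hence $(a,b)\in U$.
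\end{proof}

\subsection{An inequality on the slices}
From now on $\Om$ is $\C$-convex and satisfies (b). Constants depend only on $n$ and $A$.

\begin{lemma}\label{le:planar}
Let $D\subset\C$ be the image of a slice of $\Om$ under any M\"obius map that is finite on the slice. Let $\mu_0$ be a complex measure with compact support in $D$, and put $g(t)=\int(s-t)^{-n-1}d\mu_0(s)$. Then, for $f\in\mathcal O(D)$,
\begin{equation}\label{eq:P}
\Big|\int f\,d\mu_0\Big|^2\lesssim\int_D|f(s)|^2(1+|s|)^{2n-2}\,dV(s)\int_{\C\setminus D}|g(t)|^2(1+|t|)^{2n-2}\,dV(t),
\end{equation}
provided that both integrals on the right are finite.
\end{lemma}
\begin{proof}
Let $L$ be the line of the slice. By (K1), the pole of the M\"obius map lies on a projective hyperplane that misses $\Om$. Send this hyperplane to infinity. We obtain projective coordinates $(s,x)\in\C\times\C^{n-1}$, holomorphic on $\Om$, in which $L=\{x=0\}$ and $\Om\cap L=D\times\{0\}$. Up to a null set, the hyperplanes are now given by $s-t+\langle x,y\rangle=0$ with $(t,y)\in\C\times\C^{n-1}$.

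Inequality \eqref{eq:b} keeps its form in these coordinates. To see this, let the change of coordinates be given by $G\in SL(n+1,\C)$, and write
\[
G(1,\zeta)=\alpha(\zeta)(1,s,x),\qquad(G^{-1})^{\mathsf T}(1,-z)=\beta(z)(-t,1,y).
\]
Then $[\zeta,z]=\alpha\beta\,(s-t+\langle x,y\rangle)$, and the Jacobian determinants of $\zeta\mapsto(s,x)$ and $z\mapsto(t,y)$ are $\alpha^{-n-1}$ and $\pm\beta^{-n-1}$. So the usual unitary changes of variables in the two $L^2$ spaces replace the kernel by $\pm(s-t+\langle x,y\rangle)^{-n-1}$. We keep the names $\Om$ and $\Om^*$ for the transformed sets.

Let $\mu(h)=\int h(s,0)\,d\mu_0(s)$. Its transform is $g(t)$, which does not depend on $y$. Let $w(t)$ be the volume of the bounded set $N_t=\{y:(t,y)\in\Om^*\}$, which is empty for $t\in D$. Then
\begin{equation}\label{eq:up}
\|\mu\|^2\lesssim\int_{\C\setminus D}|g|^2w\,dV.
\end{equation}
For $n=1$ we have $w\le1$, and this is \eqref{eq:P}.

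Let $n\ge2$ and $w(t)>0$. Choose $y_0,\dots,y_{n-1}\in N_t$ for which $\Delta=|\det(y_i-y_0)_{i\ge1}|$ is at least half its supremum. By Cramer's rule, $w(t)\lesssim\Delta^2$. For $1\le i\le n-1$ let
\[
h_i(s,x)=\frac{s-t+\langle x,y_i\rangle}{s-t+\langle x,y_0\rangle}.
\]
By (K1), $h_i(\Om)$ is a simply connected domain. It contains $1$ and omits $0$. By Koebe's theorem, a conformal map $\phi_i:h_i(\Om)\to\D$ with $\phi_i(1)=0$ has $|\phi_i'(1)|\ge\frac14$. The map $F=(\phi_i\circ h_i)_i:\Om\to\D^{n-1}$ vanishes exactly on $\Om\cap L$, and there
\[
|dF_1\wedge\dots\wedge dF_{n-1}|^2\gtrsim\Delta^2|s-t|^{2-2n}\gtrsim w(t)(1+|s|)^{2-2n}(1+|t|)^{2-2n}.
\]
Let $\mathcal N$ be the first integral on the right of \eqref{eq:P}. Applying $\mu$ to the extension of $f$ given by (K4), we get
\[
w(t)\Big|\int f\,d\mu_0\Big|^2\lesssim\|\mu\|^2\,\mathcal N\,(1+|t|)^{2n-2}.
\]
Since $w\not\equiv0$, this shows that $\int f\,d\mu_0=0$ if $\mu=0$. If $\mu\ne0$, multiply by $|g(t)|^2$, integrate over $\C\setminus D$, use \eqref{eq:up}, and cancel $\|\mu\|^2$.
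\end{proof}

\subsection{The slices are quasidisks}
\begin{lemma}\label{le:turn}
Let $D$ be as in Lemma~\ref{le:planar}. Any $a,b\in D$ can be joined by a curve in $D\cap\overline\D(a,C|a-b|)$.
\end{lemma}
\begin{proof}
Lemma~\ref{le:planar} applies to all affine images of $D$, so we may assume that $a=0$ and $|b|=1$. We may also assume that the segment from $0$ to $b$ is not contained in $D$. As $D$ is simply connected, $\C\setminus D$ then meets every circle $|t|=\rho$ with $\rho\ge1$.

Let $\gamma$ be the hyperbolic geodesic of $D$ from $0$ to $b$, and let $R=\max_\gamma|s|$. We shall bound $R$. Fix a large $R_0=R_0(n)>2n+2$, and suppose that $R>R_0$. Let $\sigma$ map the strip $S=\{|\operatorname{Im}\xi|<1\}$ conformally onto $D$, with $\gamma=\sigma([0,\ell])$. Choose an interval $I\subset[0,\ell]$ on which $|\sigma|\ge R_0$ and $|\sigma|$ goes from $R_0$ to $R$. By Koebe's theorem, $|\sigma'|\le4(1+|\sigma|)$ on $\R$. Hence
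\begin{equation}\label{eq:I}
|I|\ge\tfrac14\log\frac{1+R}{1+R_0}.
\end{equation}

\emph{The measure.} For $r\in[0,1]$ let $a_0=a_0(r)$ be the first point of $\gamma$ with modulus $1+r$. For $1\le i\le n$ let $a_i=a_i(r)$ be the last point of $\gamma$ with modulus $1+2i+r$. These points are bounded and at mutual distance at least $2$. The arc $\sigma(I)$ comes after $a_0$ and before $a_1,\dots,a_n$.

Given $f\in\mathcal O(D)$, choose $U$ with $U^{(n)}=f$. Let $\mathcal L$ be the polynomial of degree less than $n$ that agrees with $U$ at $a_1,\dots,a_n$, and put
\[
\mu_r(f)=U(a_0)-\mathcal L(a_0)=\sum_{i=0}^nc_iU(a_i).
\]
Here $c_0=1$ and $|c_i|\lesssim1$, and the value does not depend on the choice of $U$. Let $\mu_0=\int_0^1\mu_r\,dr$. Taking $U(s)=\frac1{(n-1)!}\int_b^sf(\tau)(s-\tau)^{n-1}d\tau$, we find that $\mu_0(f)=\int_\gamma f(\tau)Q(\tau)\,d\tau$, where
\begin{equation}\label{eq:Q}
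|Q(\tau)|\lesssim(1+|\tau|)^{n-1}\ \text{ on }\gamma,\qquad Q(\tau)=\frac{-1}{(n-1)!}\int_0^1(a_0(r)-\tau)^{n-1}dr\ \text{ on }\sigma(I).
\end{equation}
For $f=(s-t)^{-n-1}$ we may take $U=(-1)^n/(n!\,(s-t))$. The formula for the interpolation error then gives
\[
g(t)=\frac1{n!}\int_0^1\frac{\prod_{i=1}^n(a_0-a_i)}{\prod_{i=0}^n(a_i-t)}\,dr.
\]
So $|g(t)|\lesssim|t|^{-n-1}$ for $|t|\ge4n+4$, and $|g(t)|\lesssim\sum_i\int_0^1|t-a_i(r)|^{-1}dr$ for all $t$. Since $|a_i(r)-a_i(r')|\ge|r-r'|$, we have
\[
\int_{|t|<4n+4}\frac{dV(t)}{|t-a_i(r)||t-a_i(r')|}\lesssim1+\log\frac1{|r-r'|},
\]
which is integrable in $r$ and $r'$. Thus the last integral in \eqref{eq:P} is $\lesssim1$.

\emph{The test function.} Choose $t(r)\notin D$ with $|t(r)|=1+r$, measurably in $r\in[0,1]$, and let
\[
H(s)=\exp\int_0^1\log(s-t(r))\,dr,\qquad s\in D.
\]
Since $\big||s|-1-r\big|\le|s-t(r)|\le|s|+2$, we have $|H(s)|\approx1+|s|$. Fix the branches so that $\log(s-t(r))=\log s+\operatorname{Log}(1-t(r)/s)$ at one point of $\sigma(I)$. By continuity, $H(s)=s(1+O(1/R_0))$ on all of $\sigma(I)$. By \eqref{eq:Q}, the function $m=(QH^{1-n})\circ\sigma$ is bounded on $[0,\ell]$, and
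\[
m=\frac{(-1)^n}{(n-1)!}\big(1+O(1/R_0)\big)\quad\text{on }I.
\]
We take $R_0$ so large that this $O$-term is at most $\frac12$ in modulus.

Let $\Phi(\xi)=\int_Ie^{-(\xi-x)^2}dx$. This entire function is positive on $\R$, and
\[
\int_\R\Phi=\sqrt\pi\,|I|,\qquad\int_{\R\setminus I}\Phi\le1,\qquad\int_S|\Phi|^2\,dV\lesssim|I|.
\]
Put $f=(\Phi\circ\sigma^{-1})(\sigma^{-1})'H^{1-n}$. The first integral on the right of \eqref{eq:P} is $\lesssim|I|$. On the other hand, $|\mu_0(f)|=|\int_0^\ell\Phi m\,dx|\ge c|I|-C$. So \eqref{eq:P} gives $|I|\lesssim1$, and \eqref{eq:I} gives $R\lesssim1$.
\end{proof}

Let $D$ be a slice of $\Om$, in an affine coordinate $s$. Lemma~\ref{le:turn} gives the first condition in (K2). For the second, let $a,b\in D\setminus\D(x,r)$ and $c=8C+4$. If $\overline\D(x,r/c)\subset D$, any curve from $a$ to $b$ can be rerouted along the boundary of this disc. Otherwise choose $y\notin D$ with $|y-x|\le r/c$, and apply Lemma~\ref{le:turn} in the coordinate $1/(s-y)$. The images of $a$ and $b$ have modulus at most $2/r$. So we obtain a curve on which $|s-y|\ge r/(4C+2)$, and hence $|s-x|\ge r/c$. By (K2), $D$ is a $K$-quasidisk with $K=K(n,A)$. This completes the proof of Theorem~\ref{th:main}.\qed

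\section{Proof of Theorem~\ref{th:Lp}}
In this section constants may depend on $\Om$ and $p$. By \eqref{eq:delta}, condition \eqref{eq:R} says that $\nu\approx\delta^{n+1}$. By Lemma~\ref{le:match}, it is equivalent to $\nu_*\approx\delta_*^{n+1}$, and it implies $J\approx1$.

\subsection{Necessity of the volume condition}
Suppose that $\F:A^p(\Om)\to A^p(\Om^*)$ is an isomorphism, with $p\ne2$. Let $(a,b)$ be $M_0$-matched, and put $u=[a,b]$ and $r=|u|\approx\delta(a)$. We may assume that $r$ is small, since \eqref{eq:R} is trivial on compact sets. Let
\[
e(\zeta)=(u/[\zeta,b])^{2n+2},\qquad e_*(z)=(u/[a,z])^{2n+2}.
\]
By Lemma~\ref{le:match}, $\|e\|_s^s\lesssim\nu(a)$ and $\|e_*\|_s^s\lesssim\nu_*(b)$ for $s\ge1$. The mean value inequality gives $\|e\|_2^2\ge\nu(a)$.

For $f\in A^p(\Om)$ let $G(\lambda)=\lambda^{-n-1}\F f(b/\lambda)$. Differentiating under the integral sign, we get
\begin{equation}\label{eq:G}
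\Big|\int_\Om\overline fe\,dV\Big|\approx r^{2n+2}|G^{(n+1)}(1)|.
\end{equation}
If $|\lambda-1|\le cr$, then $b/\lambda\in b+\frac12I_b^*$, so $|G(\lambda)|\lesssim\nu_*(b)^{-1/p}\|\F f\|_p$. Take $f=e$. Cauchy's estimate and \eqref{eq:G} give
\[
\nu(a)\lesssim r^{n+1}\nu_*(b)^{-1/p}\nu(a)^{1/p}.
\]
Next take $f=\F^{-1}e_*$. Then $G(\lambda)=u^{2n+2}\lambda^{n+1}(\lambda-1+u)^{-2n-2}$, so $|G^{(n+1)}(1)|\approx r^{-n-1}$ for small $r$. By \eqref{eq:G} and H\"older's inequality,
\[
r^{n+1}\lesssim\nu_*(b)^{1/p}\nu(a)^{1/q}.
\]
Hence $\nu(a)^{1/q}\nu_*(b)^{1/p}\approx r^{n+1}\approx\nu(a)^{1/2}\nu_*(b)^{1/2}$. As $p\ne2$, it follows that $\nu(a)\approx\nu_*(b)\approx r^{n+1}$. Since $a$ is arbitrary, this is \eqref{eq:R}.

\subsection{$L^p$-boundedness}
From now on we assume \eqref{eq:R}.

\begin{lemma}
For all small $\eps>0$, we have $\int_\Om|k_z|\,\delta^{-\eps}\,dV\lesssim\delta_*(z)^{-\eps}$ for $z\in\Om^*$.
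\end{lemma}
\begin{proof}
Let $\Gamma(z,r)=\{\zeta\in\Om:|[\zeta,z]|<r\}$. This set is empty unless $r>\delta_*(z)$. Let $r$ be small and $r>\delta_*(z)$. By (K3) for the slice $\Om^*\cap\C z$ and by \eqref{eq:delta}, there is $z'\in\Om^*$ with $|z'-z|\le r$ and $\delta_*(z')\gtrsim r$. Then $\Gamma(z,2r)\subset\Gamma(z',Cr)$, and Lemma~\ref{le:match}(iii) gives
\[
\vol\Gamma(z,2r)\lesssim r^{2n+2}\|k_{z'}\|_2^2\approx r^{2n+2}/\nu_*(z')\lesssim r^{n+1}.
\]

Suppose that a line $L$ through the origin meets $\Gamma(z,r)$. Then $\Gamma(z,r)\cap L$ and $\Gamma(z,2r)\cap L$ are the intersections of the quasidisk $\Om\cap L$ with two concentric discs. Their radii are $\approx r$ and in ratio $2$, and $|\zeta|\approx1$ on both. By (K3) and \eqref{eq:delta},
\[
\int_{\Gamma(z,r)\cap L}\delta^{-\eps}\lesssim r^{2-\eps}\lesssim r^{-\eps}\area(\Gamma(z,2r)\cap L).
\]
Integrating by \eqref{eq:polar}, we get $\int_{\Gamma(z,r)}\delta^{-\eps}dV\lesssim r^{n+1-\eps}$. Similarly $\int_\Om\delta^{-\eps}dV<\infty$, so this bound holds for all $r$. The lemma follows by summing over $r=2^l\delta_*(z)$, $l\geq1$.
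\end{proof}

The lemma also holds with $\Om$ and $\Om^*$ exchanged. By Schur's test, $\F$ and $\F_*$ are bounded between $L^p(\Om)$ and $L^p(\Om^*)$ for all $p\in(1,\infty)$. In particular \eqref{eq:transp} holds for $\phi\in L^p(\Om)$ and $\psi\in L^q(\Om^*)$.

\subsection{Duality and the Bergman projection}
By the Hahn--Banach theorem, each $\mu\in A^q(\Om)'$ is given by some $\phi\in L^p(\Om)$ of comparable norm. So $\mu\mapsto\widehat\mu$ is bounded from $A^q(\Om)'$ to $A^p(\Om^*)$. It is onto: for $g\in A^p(\Om^*)$, the functional \eqref{eq:mug} is bounded on $A^q(\Om)$ by Lemma~\ref{le:carl}, because $J\approx1$. By symmetry, $\F_*$ maps $L^q(\Om^*)$ onto $A^q(\Om)$. Then \eqref{eq:transp} shows that $\widehat\mu=0$ implies $\mu=0$. This proves the last assertion of the theorem. It also shows that the functions $k_z$ span a dense subspace of $A^p(\Om)$ for every $p\in(1,\infty)$.

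Let $P$ be the Bergman projection, so that $\F P=\F$ on $L^2(\Om)$. Suppose that $P$ is bounded on $L^p$, and hence on $L^q$. It fixes each $k_z$, so it projects $L^p$ onto $A^p$. Thus $\F(A^p(\Om))=\F(L^p(\Om))=A^p(\Om^*)$. If $f\in A^p(\Om)$ and $\F f=0$, then $f$ annihilates $A^q(\Om)$. So $\int\overline f\psi=\int\overline f\,P\psi=0$ for all $\psi\in L^q$, and $f=0$. Hence $\F$ is an isomorphism.

Conversely, let $\F$ be an isomorphism on $A^p(\Om)$, and let $\phi\in L^2\cap L^p$. There is $f\in A^p(\Om)$ with $\F f=\F\phi$ and $\|f\|_p\lesssim\|\phi\|_p$. The function $f-P\phi$ lies in $A^{\min\{p,2\}}(\Om)$, on which $\F$ is injective, and its transform vanishes. So $P\phi=f$, and $P$ is bounded on $L^p$.

It remains to treat exponents near $2$. Let $T_*:\Om\to\Om^*$ be the map given by Lemma~\ref{le:T} for $\Om^*$, and put
\[
\mathcal B\phi(\zeta)=\frac{n!}{\pi^n}\int_\Om\frac{\phi(x)\det\db T_*(x)}{[\zeta,T_*x]^{n+1}}\,dV(x).
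\]
We have $\int\overline\psi\,\mathcal B\phi=\int\phi\,(\det\db T_*)\,(\F\psi)\circ T_*$. So $\mathcal B$ is bounded on every $L^p(\Om)$, $1<p<\infty$, by Lemma~\ref{le:carl} and the boundedness of $\F$. By Lemma~\ref{le:repr}, it projects $L^2$ onto $A^2$. Hence $P(I+\mathcal A)=\mathcal B$, where $\mathcal A=\mathcal B-\mathcal B^*$ is skew-adjoint. For small $\eps>0$, the operator $I-\eps(I+\mathcal A)$ has norm at most $((1-\eps)^2+\eps^2\|\mathcal A\|^2)^{1/2}<1$ on $L^2$. By the Riesz--Thorin theorem, its norm on $L^p$ is less than $1$ for $p$ near $2$. For these $p$ one Neumann series inverts $I+\mathcal A$ on both spaces, and $P=\mathcal B(I+\mathcal A)^{-1}$ is bounded on $L^p$.\qed

\section{Proof of Theorem~\ref{th:cor}}
A convex planar domain with $\area D\ge c(\diam D)^2$ lies between two concentric discs whose radii have ratio bounded in terms of $c$. It is then the image of a disc under a radial bi-Lipschitz map with controlled constant, and hence a $K(c)$-quasidisk. Conversely, (K3) gives the area bound for quasidisks. So (i) follows from Theorem~\ref{th:main}.

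For (ii), let $\rho$ be a $\mathcal C^2$ defining function with $|\nabla\rho|=1$ at the boundary point $\xi$ under consideration. By (K1), the complex tangent hyperplane at $\xi$ misses $\Om$. So the Hessian of $\rho$ is nonnegative on it. Let $\mathbf n$ be the outer unit normal and $\zeta_t=\xi-t\mathbf n$. Split vectors into complex normal and tangential parts, and put
\[
\Delta_t=\{v:|v_N|<t,\ |v_T|<\sqrt t\}.
\]
By Taylor's formula, $I_{\zeta_t}\supset c\Delta_t$ for small $t$.

Suppose that $\Om$ is strongly $\C$-convex. If $v\in I_{\zeta_t}$, then $|v_N|\le t$, since the tangent hyperplane misses $\Om$. By the convexity of $I_{\zeta_t}$ we get $c'v_T\in I_{\zeta_t}$, and the positivity of the Hessian gives $|v_T|\lesssim\sqrt t$. These bounds are uniform in $\xi$, so \eqref{eq:R} holds.

To see that $\Om$ is a quasiball, it suffices by compactness to bound $K$ along a convergent sequence $L_l\to L$ of lines that meet $\Om$.
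\begin{itemize}
\item If $L$ meets $\Om$, it lies in no complex tangent hyperplane, so it is transversal to $b\Om$. The slices $\Om\cap L_l$ then converge in $\mathcal C^1$ to a $\mathcal C^2$ Jordan domain, and $K$ is bounded.
\item Otherwise, $L\cap\overline\Om$ consists of finitely many nondegenerate minima of $\rho|_L$. For large $l$, the connected set $\Om\cap L_l$ lies in a small disc near one of them, on which the Hessian of $\rho|_{L_l}$ is between two fixed positive constants. So $\Om\cap L_l$ is convex and lies between concentric discs of comparable radii. Again $K$ is bounded.
\end{itemize}
Finally, $\Om$ is strongly pseudoconvex and $\mathcal C^2$-smooth, so its Bergman projection is bounded on $L^p$ for $1<p<\infty$ by Lanzani and Stein \cite{LS}. Theorems~\ref{th:main} and \ref{th:Lp} give the isomorphism for all $p$.

Conversely, suppose that $\F$ is an isomorphism for $p=2$ and for one other exponent. Then $\Om$ is a quasiball and \eqref{eq:R} holds. Suppose that the Hessian at $\xi$ vanishes on a complex tangential unit vector $w$. Then, for some $\kappa\ge0$,
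\[
t^{-1}\rho(\zeta_t+\sqrt t\,sw)\longrightarrow-1+\kappa(\operatorname{Im}s)^2\qquad(t\to0),
\]
locally uniformly in $s\in\C$. If $\kappa=0$, then $|\sqrt t\,w|_{\zeta_t}\to0$. Since $I_{\zeta_t}$ is convex and contains $c\Delta_t$, we get $\nu(\zeta_t)/t^{n+1}\to\infty$, contrary to \eqref{eq:R}. If $\kappa>0$, the points $\pm2i/\sqrt\kappa$ lie in the exterior of the rescaled slice for small $t$. By (K2), they can be joined in that exterior within a disc of fixed radius. Such a curve crosses the real axis, but every fixed real segment lies in the rescaled slice for small $t$. This contradiction shows that $\Om$ is strongly $\C$-convex.\qed

\section{Further remarks}\label{S:rem}
\begin{remark}
Let $n\ge2$ and $\Om=\{\sum|\zeta_j|^{m_j}<1\}$, where $1<m_j<\infty$ and not all $m_j$ equal $2$. Then $\F:A^p(\Om)\to A^p(\Om^*)$ is an isomorphism for $p=2$ and for no other $p\in(1,\infty)$.

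Indeed, parametrize a line as $a+sv$ so that $\varphi(s)=\sum|a_j+sv_j|^{m_j}$ is least at $s=0$. The standard estimate for the first-order Taylor remainder of $|\cdot|^{m}$ gives
\[
\varphi(s)-\varphi(0)\approx\psi(|s|),\qquad\psi(r)=\sum_{v_j\neq0}(|a_j|+r|v_j|)^{m_j-2}r^2|v_j|^2,
\]
with constants that depend only on the $m_j$. Since $\psi(\lambda r)\ge\lambda\psi(r)$ for $\lambda\ge1$, each slice lies between concentric discs of comparable radii. So $\Om$ is a quasiball. On the other hand, at distance $t$ from the boundary along the $k$th coordinate axis, $\nu\approx t^2\prod_{j\ne k}t^{2/m_j}$. Condition \eqref{eq:R} would force $\sum_{j\ne k}2/m_j=n-1$ for every $k$, that is, $m_j=2$ for all $j$.
\end{remark}

\begin{remark}
For $n\ge2$, the domain
\[
\{(\operatorname{Re}\zeta_1)^4+(\operatorname{Im}\zeta_1)^2+|\zeta_2|^2+\dots+|\zeta_n|^2<1\}
\]
is strictly convex and strongly pseudoconvex, and has real analytic boundary. Among its slices are the sets $\{x^4+y^2<\eps\}$, with area $\approx\eps^{3/4}$ and diameter $\approx\eps^{1/4}$. By Theorem~\ref{th:cor}(i), $\F$ is not an isomorphism on $A^2$. This answers the Fantappi\`e part of the last question in \cite[Section 7]{Ch}. The Laplace transform, which that question also concerns, is not treated here.
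\end{remark}

\begin{remark}
Our proof of necessity uses the projective invariance of the $L^2$ problem. For this reason Theorem~\ref{th:Lp} assumes that $\Om$ is a quasiball, and the following remains open.

\noindent\textbf{Question.} Let $\Om$ be a bounded $\C$-convex domain such that $\F:A^p(\Om)\to A^p(\Om^*)$ is an isomorphism for some $p\ne2$. Must $\Om$ be a quasiball?
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ah} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109 (1963), 291--301.
\bibitem{APS} M. Andersson, M. Passare and R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Progr. Math. 225, Birkh\"auser, 2004.
\bibitem{Ba} D. E. Barrett, \emph{Holomorphic projection and duality for domains in complex projective space}, Trans. Amer. Math. Soc. 368 (2016), 827--850.
\bibitem{Be} L. Bers, \emph{A non-standard integral equation with applications to quasiconformal mappings}, Acta Math. 116 (1966), 113--134.
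\bibitem{Ch} A. Chatterjee, \emph{Dual realizations of Bergman spaces on strongly convex domains}, arXiv:2506.02913.
\bibitem{De} J.-P. Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, in Complex Analysis and Geometry (Paris, 1997), Progr. Math. 188, Birkh\"auser, 2000, 47--82.
\bibitem{GH} F. W. Gehring and K. Hag, \emph{The Ubiquitous Quasidisk}, Math. Surveys Monogr. 184, Amer. Math. Soc., 2012.
\bibitem{GGV} I. M. Gelfand, M. I. Graev and N. Ya. Vilenkin, \emph{Generalized Functions, Vol.~5}, Academic Press, 1966.
\bibitem{LS} L. Lanzani and E. M. Stein, \emph{The Bergman projection in $L^p$ for domains with minimal smoothness}, Illinois J. Math. 56 (2012), 127--154.
\bibitem{Lig} E. Ligocka, \emph{The H\"older continuity of the Bergman projection and proper holomorphic mappings}, Studia Math. 80 (1984), 89--107.
\bibitem{Li} N. Lindholm, \emph{A Paley--Wiener theorem for convex sets in $\C^n$}, Bull. Sci. Math. 126 (2002), 289--314.
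\bibitem{MP} J. E. McCarthy and M. Putinar, \emph{Positivity aspects of the Fantappi\`e transform}, J. Anal. Math. 97 (2005), 57--82.
\bibitem{Me} S. A. Merenkov, \emph{On the Cauchy transform of the Bergman space}, Mat. Fiz. Anal. Geom. 7 (2000), 119--127.
\bibitem{NY} V. V. Napalkov Jr. and R. S. Yulmukhametov, \emph{On the Hilbert transform in Bergman space}, Math. Notes 70 (2001), 61--70.
\bibitem{NPZ} N. Nikolov, P. Pflug and W. Zwonek, \emph{Estimates for invariant metrics on $\C$-convex domains}, Trans. Amer. Math. Soc. 363 (2011), 6245--6256.
\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.
\bibitem{PZ} P. Pflug and W. Zwonek, \emph{$L^2_h$-domains of holomorphy and the Bergman kernel}, Studia Math. 151 (2002), 99--108.
\bibitem{Ra} R. M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Grad. Texts in Math. 108, Springer, 1986.
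\bibitem{SS} E. Schippers and W. Staubach, \emph{Analysis on quasidisks: a unified approach through transmission and jump problems}, EMS Surv. Math. Sci. 9 (2022), 31--97.
\end{thebibliography}
\end{document}
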